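\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{W^{s,p}_0}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp fractional monotonicity]{Sharp monotonicity estimates for the first $q$-eigenvalue of the fractional $p$-Laplace operator under polarization and over annuli}
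\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R11, 49Q10; Secondary 35B06, 35P30}
\keywords{nonlocal operator, polarization, quantitative Faber-Krahn inequality, eccentric annuli, symmetry breaking.}

\begin{document}
\begin{abstract}
Let $d\ge2$, $p\in(1,\infty)$, $s\in(0,1)$ and $q\in[1,p^*_s)$. Remove a closed ball of radius $r$ from a ball of radius $R>r$, the centers being at distance $t$, and let $\La(t)$ be the first $q$-eigenvalue of $(-\Delta_p)^s$ in the remaining set. Ashok Kumar and Biswas showed that $\La$ is strictly decreasing on $[0,R-r)$. We prove that
\[
c\,t\,(R+r-t)^{\frac{d-1}{2}}\le-\La'(t)\le C\,(R+r-t)^{\frac{d-1}{2}}
\]
almost everywhere on the whole interval $(0,R+r)$. The lower bound gives the exact order when $q\le p$. The upper bound gives the exact order precisely when the concentric annulus has a nonradial first $q$-eigenfunction, which happens in thin annuli for every $q>p$. We also replace their strict Faber-Krahn type inequality under polarization for $\mathcal{C}^{1,1}$ sets by a quantitative one, with optimal exponents, for all bounded open sets.
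\end{abstract}
\maketitle

\section{Introduction}
Throughout, $d\ge2$, $p\in(1,\infty)$, $p'=\frac{p}{p-1}$, $s\in(0,1)$ and $q\in[1,p^*_s)$, where $p^*_s$ equals $\frac{dp}{d-sp}$ for $sp<d$ and $\infty$ otherwise. For a function $u$ on $\rd$ we write
\[
Du(x,y)=u(x)-u(y),\qquad \mathrm{d}\nu=\frac{\mathrm{d}x\dd y}{|x-y|^{d+sp}},\qquad [u]^p=\iint_{\rd\times\rd}|Du|^p\dd\nu .
\]
Given a bounded open set $\Om$, let $\W(\Om)$ consist of the functions $u\in L^p(\rd)$ with $[u]<\infty$ that vanish a.e.\ outside $\Om$. The \emph{first $q$-eigenvalue} of the fractional $p$-Laplace operator in $\Om$ is
\[
\la(\Om)=\la^s_{p,q}(\Om):=\min\left\{[u]^p: u\in\W(\Om),\ \|u\|_q=1\right\}.
\]
By a \emph{first $q$-eigenfunction} we mean a non-negative minimizer $u$. It solves $(-\Delta_p)^su=\la(\Om)u^{q-1}$ in $\Om$ in the weak sense: with $G(a)=|a|^{p-2}a$,
\begin{equation}\label{EL}
\iint G(Du)\,D\phi\dd\nu=\la(\Om)\int_\Om u^{q-1}\phi\dd x\qquad\text{for all }\phi\in\W(\Om).
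\end{equation}
The choice $q=p$ gives the usual first eigenvalue, and $1/\la^s_{p,1}$ is the fractional $p$-torsional rigidity.

We are concerned with the eccentric annuli
\[
\Om_t:=B_R(te_1)\setminus\overline{B}_r(0),\qquad \La(t):=\la(\Om_t),\qquad 0<r<R,\quad t\ge0 .
\]
The hole touches the outer sphere at $t=R-r$, and it has left the outer ball at $t=R+r$. For the Laplacian, the optimality of the concentric position goes back to Hersch~\cite{He}, and the monotonicity of $\La$ was proved by Harrell-Kr\"oger-Kurata~\cite{HKK} and Kesavan~\cite{Ke}. For the $p$-Laplacian, Anoop-Bobkov-Sasi~\cite{ABS} obtained $\La'<0$ on $(0,R-r)$ when $q=p$. Bobkov-Kolonitskii~\cite{BK20} proved strict monotonicity for superlinear problems, and they noted that least energy levels need not be differentiable with respect to the domain. For $s\in(0,1)$, the cases $p=2$, $q=1,2$ are due to Djitte-Fall-Weth~\cite{DFW}. These monotonicity proofs determine the sign of a boundary integral given by a Hadamard formula. For $(-\Delta_p)^s$, a related boundary identity was recently found by Ortega~\cite{Or} when $s>\frac12-\frac1p$.

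Ashok Kumar-Biswas~\cite[Theorem 1.1]{KB} proved that $\La$ is strictly decreasing on $[0,R-r)$ for all $p$, $s$ and $q$. Following Anoop-Ashok Kumar~\cite{AK}, they derived this from a strict Faber-Krahn type inequality under polarization for $\mathcal{C}^{1,1}$ sets; see~\cite{KB2} for mixed local-nonlocal operators. Their argument is by contradiction. It gives no estimate of the decrease, and it leaves open whether $\La'<0$. Quantitative fractional Faber-Krahn inequalities are known for the Schwarz symmetrization, see Goldman-Novaga-Ruffini~\cite{GNR} and Banerjee-Pramanik~\cite{BP}, but they compare a set with a ball and do not apply here. In this paper we give sharp quantitative forms of both results of~\cite{KB}.

A \emph{polarizer} $H$ is an open halfspace, and $\sigma_H$ is the reflection across $\partial H$. The polarization of $\Om$ is the set $P_H(\Om)=[(\Om\cup\sigma_H(\Om))\cap H]\cup[\Om\cap\sigma_H(\Om)]$. Put $\delta_\Om(x)=\dist(x,\rd\setminus\Om)$. We measure the non-symmetric part of $\Om$ on the two sides $H^+=H$ and $H^-=\sigma_H(H)$ of $\partial H$ by
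\begin{equation}\label{mpm}
m^\pm_H(\Om):=\int_{(\Om\setminus\sigma_H(\Om))\cap H^\pm}\dist(x,\partial H)\,\delta_\Om(x)^{sp'}\dd x .
\end{equation}
Up to null sets, $m^-_H(\Om)=0$ means $P_H(\Om)=\Om$, and $m^+_H(\Om)=0$ means $P_H(\Om)=\sigma_H(\Om)$. We write $a\asymp b$ if $cb\le a\le Cb$ with positive constants $c,C$. Our results are collected in one theorem.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $s\in(0,1)$ and $q\in[1,p^*_s)$.
\begin{enumerate}[label=\rm(\roman*)]
\item \textbf{Quantitative Faber-Krahn type inequality:} Let $\Om$ be an open set of diameter at most $L$ that contains a ball of radius $\rho$. There is $c=c(d,s,p,q,\rho,L)>0$ such that, for every polarizer $H$,
\begin{equation}\label{QFK}
\la(\Om)-\la(P_H(\Om))\ge c\,m^+_H(\Om)\,m^-_H(\Om).
\end{equation}
Hence $\la(P_H(\Om))=\la(\Om)$ if and only if $P_H(\Om)$ equals $\Om$ or $\sigma_H(\Om)$ up to a null set. The inequality becomes false if either of the exponents $1$ and $sp'$ in~\eqref{mpm} is lowered.
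\item \textbf{Rate of monotonicity:} Let $0<r<R$ and $\omega(t)=(R+r-t)^{\frac{d-1}{2}}$. Then $\La$ is Lipschitz continuous, and there are $c,C>0$, depending only on $d,s,p,q,r,R$, such that
\begin{equation}\label{rate}
c\,t\,\omega(t)\le-\La'(t)\le C\,\omega(t)\qquad\text{for a.e. }t\in(0,R+r).
\end{equation}
\item \textbf{Optimality:} If $q\le p$, then $-\La'(t)\asymp t\,\omega(t)$ a.e.\ in $(0,R+r)$. If $\Om_0$ has a nonradial first $q$-eigenfunction, then $-\La'(t)\asymp\omega(t)$ a.e.\ in $(0,R+r)$; for each $q>p$, this is the case when $r/R$ is close enough to $1$. If all first $q$-eigenfunctions of $\Om_0$ are radial, then $\La'(0^+)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) If $\Om$ is of class $\mathcal{C}^{1,1}$ and $\Om\ne P_H(\Om)\ne\sigma_H(\Om)$, then $m^\pm_H(\Om)>0$. So Theorem~\ref{main} contains both parts of~\cite[Theorem 1.1]{KB}.\\
(ii) Integration gives $\La(0)-\La(t)\ge ct^2$ and $\La(t)-\la(B_R(0))\asymp(R+r-t)^{\frac{d+1}{2}}$ on $[0,R+r]$ for every $q$. For $q\le p$, which includes the first eigenvalue and the torsional rigidity, $\La(0)-\La(t)\asymp t^2$. These exponents depend neither on $p$ nor on $s$.\\
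(iii) When $q>p$ and all first $q$-eigenfunctions of $\Om_0$ are radial, we get $ct^2\le\La(0)-\La(t)=o(t)$ as $t\to0$. We do not determine the exact order at $t=0$ in this case.
\end{remark}

The proofs use neither a Hadamard formula nor a strong comparison principle. Polarization lowers the energy of $u$ by an explicit interaction between the regions $\{u>u\circ\sigma_H\}$ and $\{u<u\circ\sigma_H\}$. We apply this fact to small perturbations of an eigenfunction, whose energy is known up to a quadratic error. For annuli, we compare the level sets of $u$ on opposite sides of the hole through all scales (Proposition~\ref{layer}). This shows that, for a suitable displacement of the hole, the interaction exceeds the quadratic error by an arbitrarily large factor. The first variation must then make up the difference.

Section~\ref{S2} contains the identity for the loss of energy, pointwise bounds for eigenfunctions, and estimates for domain deformations. Theorem~\ref{main} is proved in Section~\ref{S3}.

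\section{Polarization, regularity, and domain deformations}\label{S2}
\subsection{Polarization and the loss of energy}
For $v\ge0$, the polarization $P_Hv$ equals $\max\{v,v\circ\sigma_H\}$ in $H$ and $\min\{v,v\circ\sigma_H\}$ outside $H$. It has the same $L^q$-norm as $v$, and $v\in\W(\Om)$ implies $P_Hv\in\W(P_H(\Om))$; see~\cite[Proposition 2.3]{KB}. For $x,y\in H$ we have $|x-\sigma_H(y)|^2=|x-y|^2+4\delta_H(x)\delta_H(y)$, and therefore
\begin{equation}\label{J}
J_H(x,y):=\frac1{|x-y|^{d+sp}}-\frac1{|x-\sigma_H(y)|^{d+sp}}\asymp\frac{\delta_H(x)\,\delta_H(y)}{|x-y|^{d+sp}\,|x-\sigma_H(y)|^2}.
\end{equation}
The region between the graphs of $v$ and $v\circ\sigma_H$ consists of the two sets
\begin{align*}
\cE_H^+(v)&=\{(x,\alpha)\in H\times(0,\infty): v(\sigma_H(x))\le\alpha<v(x)\},\\
\cE_H^-(v)&=\{(x,\alpha)\in H\times(0,\infty): v(x)\le\alpha<v(\sigma_H(x))\}.
\end{align*}
We define the interaction of two sets $E,F\subset H\times(0,\infty)$ by
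\[
\cI_H(E,F)=2p(p-1)\int_E\int_F|\alpha-\beta|^{p-2}J_H(x,y)\dd y\dd\beta\dd x\dd\alpha .
\]
The next identity is the classical two-point inequality (see Beckner~\cite{Be}) with its remainder kept. The representation by pairs of levels comes from Almgren-Lieb~\cite{AL} and is also used in~\cite{BP}. Equality cases of such inequalities are studied in~\cite{BK24}.

\begin{proposition}\label{identity}
If $v\ge0$ and $[v]<\infty$, then $[v]^p-[P_Hv]^p=\cI_H(\cE^+_H(v),\cE^-_H(v))$.
\end{proposition}
\begin{proof}
Let $f=v$ and $g=v\circ\sigma_H$ on $H$. Let $\Theta(x,y)$ be the sum of the four numbers $|a-b|^p$ with $a=f(x),g(x)$ and $b=f(y),g(y)$. Then
\[
[v]^p=\int_H\int_H\Big(\big(|Df|^p+|Dg|^p\big)J_H(x,y)+\frac{\Theta(x,y)}{|x-\sigma_H(y)|^{d+sp}}\Big)\dd y\dd x .
\]
Polarization exchanges $f$ and $g$ on $\{f<g\}$. This leaves $\Theta$ unchanged, and it affects $|Df|^p+|Dg|^p$ only if $f-g$ has opposite signs at $x$ and $y$. If $f(x)>g(x)$ and $f(y)<g(y)$, that sum drops by
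\begin{equation}\label{twopoint}
|Df|^p+|Dg|^p-|f(x)-g(y)|^p-|g(x)-f(y)|^p=p(p-1)\int_{g(x)}^{f(x)}\!\int_{f(y)}^{g(y)}|\alpha-\beta|^{p-2}\dd\beta\dd\alpha .
\end{equation}
The pairs with the roles of $x$ and $y$ reversed contribute the same amount.
\end{proof}
In particular, if $[P_Hv]=[v]$, then one of the sets $\cE_H^\pm(v)$ is null. To estimate interactions we use that, for bounded intervals $I$ and $I'$,
\begin{equation}\label{rect}
\int_I\int_{I'}|\alpha-\beta|^{p-2}\dd\beta\dd\alpha\asymp|I|\,|I'|\,\diam(I\cup I')^{p-2},
\end{equation}
with constants depending only on $p$. Indeed, since $p-2>-1$, the mean of $|l|^{p-2}$ over a rectangle is comparable to $(\sup|l|)^{p-2}$ for every affine function $l\ne0$.

\subsection{Regularity results and pointwise bounds}
We quote the following facts from Iannizzotto-Mosconi~\cite[Proposition 2.5, Theorem 2.7, Proposition 2.8]{IM}. Let $U$ be a bounded open set, and let $w\in\W(U)$ solve $(-\Delta_p)^sw=f$ in $U$ with $f\in L^\infty(U)$. Then $w$ is continuous in $U$. If $U$ is a $\mathcal{C}^{1,1}$ domain, then $w\in\mathcal{C}^{0,s}(\rd)$. If $w_U$ denotes the solution for $f=1$ and $B$ is a ball of radius $\varrho$, then $w_B\ge c(d,s,p)\,\varrho^{s/(p-1)}\delta_B^s$.

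First $q$-eigenfunctions are bounded by~\cite[Proposition 2.4]{KB}. We always take them continuous in $\Om$ and zero outside. We need the following uniform versions of standard bounds. The nonlocal effect behind (ii) is the one exploited in~\cite{IMS}.

\begin{proposition}\label{bounds}
Let $\Om$ be as in Theorem~\ref{main}-(i), and let $u$ be a first $q$-eigenfunction of $\Om$. With constants depending only on $d,s,p,q,\rho,L$, we have:
\begin{enumerate}[label=\rm(\roman*)]
\item $\la(\Om)\le C$ and $\|u\|_\infty\le C$;
\item $u\ge c\,\varrho^{s/(p-1)}\delta_B^s$ for every ball $B\subset\Om$ of radius $\varrho$; in particular, $u\ge c\,\delta_\Om^{sp'}$;
\item $u\le C_U\delta_U^s$ for every bounded $\mathcal{C}^{1,1}$ domain $U\supset\Om$, where $C_U$ also depends on the congruence class of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Clearly $\la(\Om)\le\la(B_\rho(0))$. Fix $\bar q\in(\max\{p,q\},p^*_s)$, and put $\gamma=p(1-1/\bar q)>p-1$, $M=\|u\|_\infty$ and $y(k)=\int(u-k)_+$. By the H\"older and Sobolev inequalities, and by~\eqref{EL} with $\phi=(u-k)_+$,
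\[
y(k)^p\le C[(u-k)_+]^p\,|\{u>k\}|^\gamma\le CM^{q-1}y(k)\,(-y'(k))^\gamma\qquad\text{for a.e. }k\in(0,M).
\]
Integrating this differential inequality over $(M/2,M)$ gives $M^{\gamma-q+1}\le Cy(M/2)^{\gamma-p+1}$. Since $y(M/2)\le(M/2)^{1-q}$, we obtain $M^{p(1-q/\bar q)}\le C$.

(ii) By (i) and $\|u\|_q=1$, there is $\kappa>0$ with $|\{u\ge2\kappa\}|\ge\kappa$. By scaling, $w_B\le C$, so $\eps w_B\le\kappa$ for small $\eps$. Testing the equations of $\eps w_B$ and $u$ with $\zeta=(\eps w_B-u)_+$, we find
\[
\iint\big(G(\eps Dw_B)-G(Du)\big)D\zeta\dd\nu\le\eps^{p-1}\int\zeta\dd x .
\]
The integrand on the left is non-negative. If $\zeta(x)>0$ and $u(y)\ge2\kappa$, then $\zeta(y)=0$ and $\eps Dw_B-Du\ge\kappa$. For such pairs the integrand is at least $c\,\zeta(x)$, and $|x-y|\le L$. Thus $c\int\zeta\le\eps^{p-1}\int\zeta$, with $c$ independent of $\eps$. For a small fixed $\eps$ this forces $u\ge\eps w_B$. The second assertion follows by taking $B=B_{\delta_\Om(x)}(x)$.

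(iii) By (i) and the weak comparison principle, $u\le Cw_U$. Moreover $w_U\in\mathcal{C}^{0,s}(\rd)$.
\end{proof}

If $\|u\|_q=1$ and $0\le u,v\le M$, then $\|v\|_q^q\ge1-qM^{q-1}\|u-v\|_1$, and so
\begin{equation}\label{norm}
\|v\|_q^p\ge1-C(p,q,M)\,\|u-v\|_1 .
\end{equation}

\subsection{Domain deformations}
Let $X\in\mathcal{C}_c^\infty(\rd;\rd)$ and $\Phi_h=\mathrm{id}+hX$. For a compactly supported $v\ge0$ with $[v]<\infty$ and $\|v\|_q=1$, we set
\[
\cR_v(h)=\frac{[v\circ\Phi_h^{-1}]^p}{\|v\circ\Phi_h^{-1}\|_q^p},\qquad \cV(v)=\cR_v'(0).
\]
We also put $\cB(u,v)=\iint(|Du|+|Dv|)^{p-2}|Du-Dv|^2\dd\nu$. The usual convexity inequalities for $|\cdot|^p$ give
\begin{align}
c\,\cB(u,v)&\le[v]^p-[u]^p-p\iint G(Du)\,D(v-u)\dd\nu,\label{conv1}\\
c\,\cB(u,v)&\le[u]^p+[v]^p-2\left[\tfrac{u+v}2\right]^p.\label{conv2}
\end{align}

\begin{proposition}\label{deform}
The following hold, where $h_0>0$ and the constants depend on $X$ only through its Lipschitz constant.
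\begin{enumerate}[label=\rm(\roman*)]
\item For $|h|\le h_0$, we have $\|v\circ\Phi_h^{-1}\|_q\asymp1$, $\cR_v(h)\asymp[v]^p$ and $|\cR_v'(h)|+|\cR_v''(h)|\le C[v]^p$.
\item If $[u],[v],\|u\|_\infty,\|v\|_\infty\le M$, then $|\cV(u)-\cV(v)|\le C_M\big(\cB(u,v)^{1/2}+\|u-v\|_1\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $j_h=\det\nabla\Phi_h$ and $k_h(x,y)=j_h(x)j_h(y)\big(|x-y|/|\Phi_h(x)-\Phi_h(y)|\big)^{d+sp}$. A change of variables gives
\[
\cR_v(h)=\Big(\int v^qj_h\dd x\Big)^{-p/q}\iint|Dv|^pk_h\dd\nu .
\]
Here $j_0=k_0=1$, and the first two $h$-derivatives of $j_h$ and $k_h$ are uniformly bounded for small $h$. This proves (i), and it shows that
\begin{equation}\label{Vform}
\cV(v)=\iint|Dv|^p\,\partial_hk_h|_{h=0}\dd\nu-\frac pq\,[v]^p\int v^q\operatorname{div}X\dd x .
\end{equation}
By the Cauchy-Schwarz inequality, $\iint\big||Du|^p-|Dv|^p\big|\dd\nu\le C_M\cB(u,v)^{1/2}$. Now (ii) follows from~\eqref{Vform}.
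\end{proof}

Fix $R'>r$, and choose $X$ supported in $B_{R'}(0)$ with $X(x)=-x/r$ on $\overline B_r(0)$. Then (i) yields, for small $h>0$,
\begin{equation}\label{shrink}
\la\big(B_{R'}(0)\setminus\overline B_{r-h}(0)\big)\ge\la\big(B_{R'}(0)\setminus\overline B_r(0)\big)-Ch .
\end{equation}

\section{Proofs of the main results}\label{S3}
We begin with a stronger form of~\eqref{QFK}, in which an eigenfunction serves as the weight. As in~\cite{KB}, let $A_H=(\sigma_H(\Om)\setminus\Om)\cap H$ and $B_H=(\Om\setminus\sigma_H(\Om))\cap H$.

\begin{theorem}\label{FK}
Let $\Om$ be as in Theorem~\ref{main}-(i), $u$ a first $q$-eigenfunction of $\Om$, $H$ a polarizer, and $\bar u=u\circ\sigma_H$. Then
\[
\la(\Om)-\la(P_H(\Om))\ge c(d,s,p,q,\rho,L)\int_{A_H}\delta_H\,\bar u\dd x\int_{B_H}\delta_H\,u\dd x .
\]
\end{theorem}
\begin{proof}
Denote the left-hand side by $\Gamma$, and the two integrals by $a$ and $b$. By Proposition~\ref{identity},
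\begin{equation}\label{Gam}
\Gamma\ge[u]^p-[P_Hu]^p=\cI_H(\cE_H^+(u),\cE^-_H(u))\ge0 .
\end{equation}
We may thus assume $ab>0$. Replacing $\Om$ by $\sigma_H(\Om)$ if needed, we also assume $a\le b$. Since $\Om$ meets both sides of $\partial H$, the set $\Om\cup\sigma_H(\Om)$ has diameter at most $3L$. Hence $b\le C$, and $J_H(x,y)\ge c\,\delta_H(x)\delta_H(y)$ at all points considered below. The set $\cE_H^+(u)$ contains the subgraph of $u$ over $B_H$, and $\cE^-_H(u)$ contains the subgraph of $\bar u$ over $A_H$. If $p\le2$, then $|\alpha-\beta|^{p-2}\ge c$ by Proposition~\ref{bounds}-(i), and \eqref{Gam} gives $\Gamma\ge c\,ab$.

Let $p>2$ and $v=P_Hu$. One of the sets $\Om$, $\sigma_H(\Om)$ contains a ball of radius $\rho$ centered in $\overline H$. By Proposition~\ref{bounds}-(ii), there is a ball $U\subset P_H(\Om)\cap H$ of radius $\rho/4$ on which $\delta_H\ge\rho/4$ and $v\ge c_0>0$. Put $\eta=\int_U|u-\bar u|$. The sections of $\cE^\pm_H(u)$ over $U$ have an endpoint above $c_0$, and those over $A_H$ and $B_H$ have the endpoint $0$. So \eqref{Gam} and~\eqref{rect} give $\Gamma\ge c\,a\int_U(u-\bar u)_+$ and $\Gamma\ge c\,b\int_U(\bar u-u)_+$. Therefore
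\begin{equation}\label{first}
\Gamma\ge c\,a\,\eta .
\end{equation}

To handle small $\eta$, we perturb $v$. Fix $0\le\phi\in\mathcal{C}_c^\infty(U)$ with $\int\phi=1$ and $[\phi]+\|\phi\|_\infty\le C$. The functional $\mathcal{J}(z)=[z]^p-\la(P_H(\Om))\|z\|_q^p$ is non-negative on $\W(P_H(\Om))$, and $\mathcal{J}(v)\le\Gamma$. Since $p>2$, Taylor's formula and H\"older's inequality give $[v+\eps\phi]^p+[v-\eps\phi]^p\le2[v]^p+C\eps^2$ for $\eps\le1$. As $\|\cdot\|_q^p$ is convex, the function $v_\eps=v-\eps\phi$ satisfies
\[
\mathcal{J}(v_\eps)\le\mathcal{J}(v-\eps\phi)+\mathcal{J}(v+\eps\phi)\le2\Gamma+C_1\eps^2 .
\]
Choose $\eps_0\le1$ with $\eps_0\phi\le c_0/2$, and let $\eps\le\eps_0$. Then $v_\eps\ge v/2$ and $P_Hv_\eps\in\W(P_H(\Om))$, so $\mathcal{J}(v_\eps)\ge[v_\eps]^p-[P_Hv_\eps]^p$. On $B_H$ we have $v_\eps\ge u/2$ and $v_\eps\circ\sigma_H=0$. On $U$ we have $v_\eps\ge c_0/2$ and $v_\eps\circ\sigma_H-v_\eps=\eps\phi-|u-\bar u|$. Proposition~\ref{identity} and~\eqref{rect} now give
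\[
c_1b\,(\eps-\eta)\le c_1b\int_U\big(\eps\phi-|u-\bar u|\big)_+\dd x\le2\Gamma+C_1\eps^2 .
\]
Take $\eps=\kappa b$, with a constant $\kappa$ so small that $\eps\le\eps_0$ and $C_1\kappa\le c_1/4$. If $\eta\le\eps/2$, then $2\Gamma\ge c_1\kappa b^2/4\ge c\,ab$. If $\eta>\eps/2$, then \eqref{first} gives $\Gamma\ge c\,ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
Theorem~\ref{FK} and Proposition~\ref{bounds}-(ii) give~\eqref{QFK}. The equality cases follow, because $\la$ is unaffected by reflections and by null sets.

To see that the exponents are optimal, let $H=\{x_1>0\}$, $B'=B_1(10e_1)$ and $B''=B_\varrho(2\tau e_1)$, where $0<\varrho\le\tau\le1$. The set $\Om=B'\cup\sigma_H(B'')$ is admissible with $\rho=1$ and $L=14$, and $P_H(\Om)=B'\cup B''$. Let $v$ be a first $q$-eigenfunction of $P_H(\Om)$, and let $\zeta=v\mathbf{1}_{B''}\in\W(B'')$. Where $D\zeta\ne0$, the functions $Dv$ and $D\zeta$ differ only if one point lies in $B'$ and the other in $B''$. So testing~\eqref{EL} with $\zeta$ gives $[\zeta]^p\le C\int\zeta$. On the other hand,
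\[
[\zeta]^p\ge c\varrho^{-sp}\int\zeta^p\dd x\ge c\varrho^{-sp-d(p-1)}\Big(\int\zeta\dd x\Big)^p .
\]
Hence $\int\zeta\le C\varrho^{d+sp'}$. The function $z=v-\zeta+\zeta\circ\sigma_H$ lies in $\W(\Om)$, and $P_Hz=v$. By Proposition~\ref{identity}, \eqref{J} and~\eqref{rect},
\[
\la(\Om)-\la(P_H(\Om))\le[z]^p-[v]^p\le C\tau\int\zeta\dd x\le C\tau\varrho^{d+sp'} .
\]
With exponents $\theta_1,\theta_2$ in place of $1,sp'$, the product $m_H^+(\Om)m^-_H(\Om)$ is at least $c\,\tau^{\theta_1}\varrho^{d+\theta_2}$. Letting $\varrho=\tau\to0$ shows that neither exponent can be lowered.
\end{proof}

We turn to annuli. From now on, constants depend only on $d,s,p,q,r,R$. Each $\Om_t$ contains a ball of radius $(R-r)/2$, so Proposition~\ref{bounds} holds uniformly in $t$. We write $x=(x_1,x')$ and $H_a=\{x_1>a\}$, and we denote the corresponding reflection and polarization by $\sigma_a$ and $P_a$. The next proposition straightens a sheared hole by repeated polarization, in the spirit of Brock-Solynin~\cite{BS}.

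\begin{proposition}\label{shear}
Let $t\ge0$, $a<b$ and $m=\frac{a+b}2\le t$. Let $\gamma:\mathbb{R}^{d-1}\to[a,b]$ be continuous. If $0\le v\in\W(B_R(te_1))$ vanishes on $\mathcal{O}_\gamma=\{x+\gamma(x')e_1:x\in\overline B_r(0)\}$, then
\[
\La(t-a)\,\|v\|_q^p\le[P_mv]^p\le[v]^p .
\]
\end{proposition}
\begin{proof}
Since $m\le t$, the function $v_1=P_mv$ lies in $\W(B_R(te_1))$. If a non-negative function vanishes on a segment parallel to $e_1$ with midpoint at $x_1=\gamma$, its polarization vanishes on the segment of the same length with midpoint at $\min\{\gamma,2m-\gamma\}$. So $v_1$ vanishes on $\mathcal{O}_{\gamma_1}$, where $\gamma_1=\min\{\gamma,2m-\gamma\}$ takes values in $[a,m]$. We repeat this step with $[a,m]$ in place of $[a,b]$, and so on. We get functions $v_n$ with $[v_n]\le[v_1]$ and $\|v_n\|_q=\|v\|_q$ that vanish on $\mathcal{O}_{\gamma_n}$, where $\gamma_n\to a$ uniformly. A subsequence converges weakly in $\W(B_R(te_1))$ and strongly in $L^q$. The limit vanishes a.e.\ outside $B_R(te_1)\setminus\overline B_r(ae_1)$, which is a translate of $\Om_{t-a}$.
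\end{proof}
Taking $\gamma\equiv0$ and $[a,b]=[-h,0]$, we see that $\La$ is non-increasing on $[0,\infty)$.

We next fix a region near the hole that stays away from the outer sphere. The compact set $K=\overline B_r(0)\cap\{|x'|\ge r/8\}$ lies in $B_R(te_1)$ for all $t\in[0,R-r]$. So there are $t_*\in(R-r,R+r)$ and $\varrho\in(0,r/8)$ such that
\[
K\subset B_{R-4\varrho}(te_1)\qquad\text{for }0\le t\le t_* .
\]
Let $Q=\{r/4<|x'|<3r/4\}\subset\mathbb{R}^{d-1}$ and $\varphi=\varphi(x')=\sqrt{r^2-|x'|^2}$. Note that $\varphi>r/2$ on $Q$. Let $u$ be a first $q$-eigenfunction of $\Om_t$, where $0\le t\le t_*$. Then
\begin{equation}\label{hopf}
u(x)\ge c_*(|x_1|-\varphi)^s\qquad\text{if }x'\in Q\text{ and }\varphi<|x_1|\le\varphi+2\varrho .
\end{equation}
Indeed, $rx/|x|\in K$, so the ball of radius $2\varrho$ that touches the hole from outside at this point lies in $\Om_t$. Proposition~\ref{bounds}-(ii) gives $u(x)\ge c(|x|-r)^s$, and $|x|-r\ge(|x_1|-\varphi)/3$. For $k\ge0$ we put
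\[
\ell_k=4^{-k/s}\varrho,\qquad\alpha_k=c_*\ell_k^s=4^{-k}\alpha_0,\qquad\Sigma_k=(\alpha_k/2,\alpha_k).
\]
Finally, let $Z=\{x:x'\in Q,\ |x_1-\varphi|<\varrho\}$, so that $x_1>r/4$ on $Z$. For $0<h\le\varrho$ we set
\[
F^\pm(h)=\cE^\pm_{H_{-h/2}}(u)\cap\big(Z\times(0,\alpha_1)\big),\qquad \cI_h=\cI_{H_{-h/2}} .
\]
The following estimate takes the place of a Hopf lemma for the difference of $u$ and its reflection.

\begin{proposition}\label{layer}
Let $0\le t\le t_*$, $m>0$ and $0<\tau\le\min\{m,\varrho/2\}$. There exists $h\in(0,2\tau)$ such that
\begin{equation}\label{layerineq}
\cI_h(F^+(h),F^-(h))+m\,|F^-(h)|\ge c\,\tau^2\left(\frac m\tau\right)^{\frac1{1+s}}.
\end{equation}
\end{proposition}
\begin{proof}
Let $k\ge1$, $x'\in Q$ and $\alpha\in\Sigma_k$. By~\eqref{hopf}, each of the two sets $\{y\in(0,\varphi+2\varrho):u(\pm y,x')\le\alpha\}$ contains $(0,\varphi]$ and lies in $(0,\varphi+\ell_k)$. Call their lengths $l^\pm$, and put $\mu(x',\alpha)=l^--l^+$. Then $|\mu|\le\ell_k$.

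Recall that $\sigma_{-h/2}(x)=(-h-x_1,x')$. Within the segment $|x_1-\varphi|<\varrho$, the set where $u(-h-x_1,x')\le\alpha$ has length $l^--h-(\varphi-\varrho)$, and the set where $u(x_1,x')\le\alpha$ has length $l^+-(\varphi-\varrho)$. The sections of $F^+(h)$ and $F^-(h)$ at $(x',\alpha)$ are the two differences of these sets. So the length of the first section minus that of the second is $\mu-h$. Both sections lie in $(\varphi-h,\varphi+\ell_k)$.

Let $Q'=\{3r/8<|x'|<5r/8\}$. For $z\in Q'$, let $\mu_k(z)$ be the mean of $\mu$ over $\{|x'-z|<\ell_k\}\times\Sigma_k$. Let $F_k^\pm(z)$ be the part of $F^\pm(h)$ with $(x',\alpha)$ in that set. Then
\[
|F_k^+(z)|\ge c\,\ell_k^{d-1+s}(\mu_k-h)_+,\qquad|F_k^-(z)|\ge c\,\ell_k^{d-1+s}(h-\mu_k)_+ .
\]
Suppose that $\mu_k(z)>h$, so that $h<\ell_k$. For $(x,\alpha)\in F_k^+(z)$ and $(y,\beta)\in F^-_{k+1}(z)$ we then have $|x-y|\le C\ell_k$ and $|\alpha-\beta|\asymp\ell_k^s$. By~\eqref{J}, $|\alpha-\beta|^{p-2}J_{H_{-h/2}}(x,y)\ge c\,\ell_k^{-d-2s}$. Hence, for every $z\in Q'$,
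\[
\cI_h(F_k^+(z),F^-_{k+1}(z))\ge c\,\ell_k^{d-2}(\mu_k-h)_+(h-\mu_{k+1})_+ .
\]
A given point belongs to $F_k^\pm(z)$ for at most one $k$, and for a set of $z$ of measure at most $C\ell_k^{d-1}$. By Fubini's theorem, for every $n\ge1$ the left-hand side of~\eqref{layerineq} is at least $c\int_{Q'}g(z,h)\dd z$, where
\[
g(z,h)=\sum_{k\ge n}\ell_k^{-1}(\mu_k-h)_+(h-\mu_{k+1})_++m\,\ell_n^s\,(h-\mu_n)_+ .
\]
Since $\tau\le m$, we can choose $n$ with $\ell_n\asymp(\tau/m)^{1/(1+s)}$. We claim that
\begin{equation}\label{claim}
\int_0^{2\tau}g(z,h)\dd h\ge c\,\tau^3/\ell_n\qquad\text{for every }z\in Q'.
\end{equation}
\textbf{Case 1.} Let $\mu_n(z)\le\tau$. The last term of $g$ contributes at least $m\ell_n^s\tau^2/2\asymp\tau^3/\ell_n$.\\
\textbf{Case 2.} Let $\mu_n(z)>\tau$. Put $y_k=\min\{(\mu_k)_+,\tau\}$ and $b_k=(y_k-y_{k+1})_+$. Since $y_n=\tau$ and $y_k\to0$, we have $\sum_{k\ge n}b_k\ge\tau$. If $b_k>0$, then $\mu_{k+1}\le y_{k+1}<y_k\le\mu_k$. So the $k$-th term of $g$ contributes at least $\ell_k^{-1}b_k^3/6$. By H\"older's inequality,
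\[
\tau^3\le\Big(\sum_{k\ge n}\ell_k^{1/2}\Big)^2\sum_{k\ge n}\ell_k^{-1}b_k^3\le C\ell_n\sum_{k\ge n}\ell_k^{-1}b_k^3 .
\]
This proves~\eqref{claim}. Thus \eqref{layerineq} holds on average over $h\in(0,2\tau)$, and hence for some $h$.
\end{proof}

\begin{theorem}\label{lower}
For every $t\in(0,R+r)$, we have $\displaystyle\limsup_{h\to0^+}\frac{\La(t+h)-\La(t)}h\le-c\,t\,\omega(t)$.
\end{theorem}
\begin{proof}
Let $u$ be a first $q$-eigenfunction of $\Om_t$. In Steps 1 and 2 we assume $t\le t_*$.

\noindent\textbf{Step 1.} We find a region of measure at least $ct$ where $u$ exceeds its reflection. Let $0\le a<t$. Then $\sigma_a(\Om_t)\cap H_a\subset\Om_t$, so $P_au\in\W(\Om_t)$ and $[P_au]=[u]$. The set $\cE^+_{H_a}(u)$ is not null, since $\sigma_a$ maps the points of $\Om_t$ near $(R+t)e_1$ outside $B_R(te_1)$. By Proposition~\ref{identity} and the continuity of $u$ in $\Om_t$,
\begin{equation}\label{refl}
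u\ge u\circ\sigma_a\quad\text{in }H_a,\qquad0\le a<t .
\end{equation}
By Proposition~\ref{bounds}-(iii), there is a constant $\eta\in(0,\varrho]$ such that $u\le\alpha_0/2$ outside $B_{R-3\eta}(te_1)$. For $x'\in Q$ and $\alpha\in\Sigma_0$, let $\xi=\sup\{y:u(-y,x')>\alpha\}$. Then $(-\xi,x')\in\overline B_{R-3\eta}(te_1)$, and $\xi\ge\varphi+\varrho$ by~\eqref{hopf}. If $y>0$ and $u(-y,x')>\alpha$, then \eqref{refl} gives $u(\cdot,x')>\alpha$ on $[y,y+2t)$. Hence $u(\cdot,x')>\alpha$ on $(\xi,\xi+2t)$. Also, $u(-h-x_1,x')\le\alpha$ for $x_1>\xi$ and $h>0$. Therefore the set
\[
E=\big\{(x,\alpha):x'\in Q,\ \alpha\in\Sigma_0,\ \xi<x_1<\xi+\min\{t,\eta\}\big\}
\]
lies in $\cE^+_{H_{-h/2}}(u)$, and $|E|\ge ct$. The levels in $E$ exceed those in $F^\pm(h)$ by at least $\alpha_0/4$. So \eqref{J} gives
\begin{equation}\label{bulk}
\cI_h(F^+(h)\cup E,F^-(h))\ge\cI_h(F^+(h),F^-(h))+c\,t\,|F^-(h)| .
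\end{equation}

\noindent\textbf{Step 2.} Take a smooth $\theta:\mathbb{R}^{d-1}\to[0,1]$ with $\theta=0$ for $|x'|\le r/8$ and $\theta=1$ for $|x'|\ge r/4$. Take $\chi\in\mathcal{C}_c^\infty(B_R(0))$ with $\chi=1$ on $\overline B_{R-\eta}(0)$. We use Proposition~\ref{deform} with
\[
X(x)=\theta(x')\,\chi(x-te_1)\,e_1,\qquad u_h=u\circ\Phi_h^{-1}.
\]
On $\overline B_r(0)$ we have $X=\theta e_1$. So $u_h$ belongs to $\W(B_R(te_1))$ and vanishes on $\mathcal{O}_{h\theta}$.

Let $0<h\le\min\{2t,\eta,h_0\}$. If $(x,\alpha)$ lies in $E$ or in $F^\pm(h)$, then $x$ and $\sigma_{-h/2}(x)$ lie in $\overline B_{R-\eta}(te_1)$, so $X=e_1$ at both points. Hence the translation by $he_1$ maps $F^+(h)\cup E$ into $\cE^+_{H_{h/2}}(u_h)$, and $F^-(h)$ into $\cE^-_{H_{h/2}}(u_h)$. By Proposition~\ref{identity}, and Proposition~\ref{shear} with $[a,b]=[0,h]$,
\[
\cI_h(F^+(h)\cup E,F^-(h))\le[u_h]^p-[P_{h/2}u_h]^p\le\|u_h\|_q^p\big(\cR_u(h)-\La(t)\big)\le C\big(h\,\cV(u)+Ch^2\big).
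\]
We combine this with~\eqref{bulk} and Proposition~\ref{layer}, taking $m=t$ and $\tau=\kappa t$ for a small constant $\kappa$. For some $h\in(0,2\tau)$ we get
\[
h\,\cV(u)\ge\big(c\,\kappa^{-\frac1{1+s}}-C\big)\tau^2,
\]
where $c$ and $C$ do not depend on $\kappa$. Fix $\kappa$ so small that the bracket is at least $2$. Then $\cV(u)\ge\kappa t$. Now we deform in the opposite direction. For every small $h>0$, Proposition~\ref{shear} applied to $u_{-h}$ with $[a,b]=[-h,0]$ gives
\[
\La(t+h)\le\cR_u(-h)\le\La(t)-\kappa th+Ch^2 .
\]
Since $\omega$ is bounded, the theorem follows for $t\le t_*$.

\noindent\textbf{Step 3.} Let $t_*<t<R+r$. Consider the cap $\{e\in\mathbb{S}^{d-1}:1-e\cdot e_1\le\kappa_1(R+r-t)\}$. Since $r+t_*>R$, we can choose the constant $\kappa_1$ so small that, on this cap,
\[
e\cdot e_1\ge\max\Big\{\frac12,\frac t{R+r}\Big\},\qquad|\sigma_0(re)-te_1|^2=r^2+t^2+2rt\,e\cdot e_1>R^2 .
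\]
The first inequality gives $|re-te_1|<R$ and $|\frac{R+r}2e-te_1|\le\frac{R+r}2$. So the ball $B_{(R-r)/2}(\frac{R+r}2e)$, which touches the hole at $re$, lies in $\Om_t$.

Let $h>0$ be small, depending on $t$. Choose $n\ge c\,\omega(t)h^{1-d}$ points $e^i$ of the cap at mutual distances at least $h/r$. Put
\[
U_i=B_{h/8}\big((r-\tfrac h4)e^i\big),\qquad V_i=B_h\big((r+2h)e^i\big),\qquad\Om'=B_R(te_1)\setminus\overline B_r(-he_1).
\]
The balls $U_i$ are disjoint and lie in $B_r(0)\cap H_0$. They also lie in $\Om'$, because $(x+he_1)\cdot e^i>r$ on $U_i$. Their images under $\sigma_{-h/2}$ lie outside $B_R(te_1)$. By Proposition~\ref{bounds}-(ii), $u\ge c_2h^s$ on $V_i$.

Let $\phi_i\in\mathcal{C}^\infty_c(U_i)$ be rescaled copies of a fixed nonzero function with values in $[0,1]$. Put $\phi=\eps h^s\sum_i\phi_i$, where $\eps\le c_2$. The $\phi_i$ are non-negative with disjoint supports, so $[\phi]^p\le\eps^ph^{sp}\sum_i[\phi_i]^p\le C\eps^pnh^d$. Since $u\phi=0$,
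\[
[u+\phi]^p=[u]^p+[\phi]^p-2\iint\big(\phi(x)^p+u(y)^p-|\phi(x)-u(y)|^p\big)\dd\nu .
\]
The last integrand is non-negative, and it is at least $\phi(x)u(y)^{p-1}$ on $U_i\times V_i$. So the integral is at least $c\,\eps nh^d$. For a small fixed $\eps$ we obtain $[u+\phi]^p\le\La(t)-c\,\omega(t)h$. The function $P_{-h/2}(u+\phi)=P_{-h/2}u+\phi$ belongs to $\W(\Om')$ and has $L^q$-norm at least $1$. As $\Om'$ is a translate of $\Om_{t+h}$, we conclude that $\La(t+h)\le\La(t)-c\,\omega(t)h$.
\end{proof}

\begin{theorem}\label{upper}
There is $h_1>0$ such that $\La(t)-\La(t+h)\le C\omega(t)h$ for $0\le t<R+r$ and $0<h\le h_1$.
\end{theorem}
\begin{proof}
For a constant $N>0$ to be chosen, let $\mathcal{F}(z)=N\int z-[z]^p$. For a bounded open set $O$, let $\mathcal{T}(O)$ be the maximum of $\mathcal{F}$ on $\W(O)$. It is attained at a non-negative function, and it equals $c(N,p)\la^s_{p,1}(O)^{-1/(p-1)}$. By~\eqref{twopoint},
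\begin{equation}\label{super}
\mathcal{F}(\min\{z,z'\})+\mathcal{F}(\max\{z,z'\})\ge\mathcal{F}(z)+\mathcal{F}(z').
\end{equation}
Consequently, $\mathcal{T}(O\cap O')+\mathcal{T}(O\cup O')\ge\mathcal{T}(O)+\mathcal{T}(O')$.

Let $\Om'=B_R(te_1)\setminus\overline B_r(-he_1)$, $A=B_{3R}(0)\setminus\overline B_r(0)$ and $S=\Om'\setminus A$. On $S$ we have $r-h<|x|\le r$ and $x_1>r-(R+r-t)$. So the points of $S$ make an angle at most $C\sqrt{R+r-t}$ with $e_1$, and there are $n\ge c/\omega(t)$ pairwise disjoint rotated copies of $S$. We add these copies to $A$ one at a time and use the rotation invariance of $A$. Together with~\eqref{shrink} for $q=1$, this gives
\[
n\big(\mathcal{T}(A\cup S)-\mathcal{T}(A)\big)\le\mathcal{T}\big(B_{3R}(0)\setminus\overline B_{r-h}(0)\big)-\mathcal{T}(A)\le C_Nh .
\]
Let $u$ be a first $q$-eigenfunction of $\Om'$, and let $\Psi$ be the maximizer for $A$. Then $v=\min\{u,\Psi\}\in\W(\Om_t)$ and $\max\{u,\Psi\}\in\W(A\cup S)$. By~\eqref{super}, $\mathcal{F}(u)-\mathcal{F}(v)\le\mathcal{T}(A\cup S)-\mathcal{T}(A)$, and so
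\[
[v]^p+N\|u-v\|_1\le\La(t+h)+C_N\,\omega(t)h .
\]
By~\eqref{norm}, $[v]^p\ge\La(t)\|v\|_q^p\ge\La(t)-C_3\|u-v\|_1$, with $C_3$ independent of $N$. The choice $N=C_3$ finishes the proof.
\end{proof}

Since $\La$ is non-increasing, and constant for $t\ge R+r$, Theorems~\ref{lower} and~\ref{upper} prove Theorem~\ref{main}-(ii).

\subsection*{The behavior near the concentric position}
The two bounds in~\eqref{rate} are comparable away from $t=0$. So Theorem~\ref{main}-(iii) only concerns small $t$. We now use Proposition~\ref{deform} with $X=\chi e_1$, where $\chi\in\mathcal{C}_c^\infty(B_R(0))$ is radial and equals $1$ near $\overline B_r(0)$. For small $|h|$ we have $\Phi_h(\Om_0)=B_R(0)\setminus\overline B_r(he_1)$, and thus
\begin{equation}\label{minR}
\La(|h|)=\min\big\{\cR_v(h):0\le v\in\W(\Om_0),\ \|v\|_q=1,\ [v]\le C\big\}.
\end{equation}
By Proposition~\ref{deform}-(i), there is a constant $C_0$ such that
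\begin{equation}\label{concave}
h\mapsto\La(|h|)-C_0h^2\quad\text{is concave near }0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}-(iii)]
\textbf{(a) The case $q\le p$.} Fix a first $q$-eigenfunction $u$ of $\Om_0$. For small $|h|$, let $v$ attain the minimum in~\eqref{minR}, and put $\eps=[v]^p-\La(0)\ge0$. The sets $\Phi_h(\Om_0)$ satisfy a uniform interior ball condition. Proposition~\ref{bounds}-(ii) and (iii), the latter with $U=B_R(0)$ and $U=B_{3R}(he_1)\setminus\overline B_r(he_1)$, give $u\asymp v\asymp\delta_{\Om_0}^s$. So $\psi=v/u\asymp1$ in $\Om_0$.

We use Picone's inequality (see Brasco-Franzina~\cite{BF}) with a remainder. The function $\zeta=u\psi^p=v^p/u^{p-1}$, extended by zero, lies in $\W(\Om_0)$, because $b^p/a^{p-1}$ is Lipschitz on each cone $\{a/C\le b\le Ca\}$. By~\eqref{EL} and Jensen's inequality for the probability measure $u^q\dd x$, we have $\iint G(Du)D\zeta\dd\nu=\La(0)\int u^q\psi^p\ge\La(0)$. This is where $q\le p$ is used. Hence
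\[
\iint\big(|Dv|^p-G(Du)D\zeta\big)\dd\nu\le\eps .
\]
The integrand is symmetric, and it vanishes unless $x,y\in\Om_0$. Let $x,y\in\Om_0$ and $g=u(y)-u(x)\ge0$. Then $v(y)-v(x)=g\psi(y)-u(x)D\psi$. Bounding $|\cdot|^p$ from below by its tangent at $g\psi(y)$, we find
\[
|Dv|^p-G(Du)D\zeta\ge u(x)g^{p-1}\big(\psi(x)^p-\psi(y)^p-p\,\psi(y)^{p-1}D\psi\big)\ge c\,u(x)g^{p-1}|D\psi|^2 .
\]
Let $M=\max u$. Let $k_0$ and $k_1$ be the means of $\psi$ over the non-empty open sets $\{M/8<u<M/4\}$ and $\{u>3M/4\}$. The last two displays and Jensen's inequality give
\[
\int_{\{0<u\le M/2\}}u\,(\psi-k_1)^2\dd x+\int_{\{u>M/2\}}(\psi-k_0)^2\dd x+(k_0-k_1)^2\le C\eps .
\]
So $\int u(\psi-k_0)^2\le C\eps$. Since $|k_0^q-1|=|\int u^q(k_0^q-\psi^q)|\le C\sqrt\eps$, we obtain $\int u(\psi-1)^2\le C\eps$. In particular, $\|u-v\|_1\le C\sqrt\eps$. By~\eqref{conv1}, \eqref{EL} and $\int u^q(\psi^q-1)=0$,
\[
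c\,\cB(u,v)\le\eps+\frac pq\La(0)\int_{\Om_0}u^q\big(\psi^q-1-q(\psi-1)\big)\dd x\le C\eps .
\]
Proposition~\ref{deform} now gives
\[
\La(|h|)=\cR_v(h)\ge\La(0)+\eps+h\,\cV(u)-C|h|\sqrt\eps-Ch^2\ge\La(0)+h\,\cV(u)-Ch^2 .
\]
Choosing $h=\pm t$ with $h\,\cV(u)\ge0$, we get $\La(t)\ge\La(0)-Ct^2$. By~\eqref{concave}, for a.e.\ small $t$,
\[
-\La'(t)\le\frac{\La(t)-\La(2t)}t+Ct\le\frac{\La(0)-\La(2t)}t+Ct\le Ct .
\]

\noindent\textbf{(b) A nonradial eigenfunction.} Fix a nonradial first $q$-eigenfunction $u$ of $\Om_0$. After a rotation, $u\ne u\circ\sigma_0$. Since $[P_0u]=[u]$, one of the sets $\cE^\pm_{H_0}(u)$ is null. After a reflection, $u\ge u\circ\sigma_0$ in $H_0$, with strict inequality on a closed ball $V\subset H_0$. For small $h>0$, put
\[
v=P_{-h/2}u,\qquad\mathcal{D}=[u]^p-[v]^p,\qquad w=(u\circ\sigma_{-h/2}-u)_+\quad\text{on }H_{-h/2}.
\]
Since $u\in\mathcal{C}^{0,s}(\rd)$, we have $w\le Ch^s$, and $u-u\circ\sigma_{-h/2}\ge c$ on $V$. Proposition~\ref{identity}, \eqref{J} and~\eqref{rect} give
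\begin{equation}\label{Dlow}
\mathcal{D}\ge c\int_{H_{-h/2}}\big(x_1+\tfrac h2\big)w\dd x\ge c\,|F^-(h)|,\qquad\mathcal{D}\ge\cI_h(F^+(h),F^-(h)).
\end{equation}
Moreover $v\in\W(B_R(0)\setminus\overline B_r(-he_1))$, so $\mathcal{D}\le\La(0)-\La(h)\le Ch$. We split $\int w$ at $x_1+\frac h2=h^{(1-s)/2}$, using $w\le Ch^s$ on one side and~\eqref{Dlow} on the other. This gives
\[
\|u-v\|_1=2\int_{H_{-h/2}}w\dd x\le Ch^{\frac{1+s}2}.
\]
The function $\frac{u+v}2$ lies in $\W(B_R(0)\setminus\overline B_{r-h}(0))$. By~\eqref{shrink} and~\eqref{norm}, $[\frac{u+v}2]^p\ge\La(0)-Ch^{(1+s)/2}$. So $\cB(u,v)\le Ch^{(1+s)/2}$ by~\eqref{conv2}, and $|\cV(u)-\cV(v)|\le Ch^{(1+s)/4}$ by Proposition~\ref{deform}-(ii). Since $v\circ\Phi_h^{-1}\in\W(\Om_0)$,
\[
\La(0)\le\cR_v(h)\le\La(0)-\mathcal{D}+h\,\cV(v)+Ch^2 .
\]
Therefore $\cV(u)\ge\mathcal{D}/h-Ch^{(1+s)/4}$. For small $\tau$, we take $h\in(0,2\tau)$ from Proposition~\ref{layer} with $m=1$. In view of~\eqref{Dlow},
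\[
\cV(u)\ge c\,\tau^{\frac s{1+s}}-C\tau^{\frac{1+s}4}.
\]
The right-hand side is positive for small $\tau$, because $4s<(1+s)^2$. From $\La(h)\le\cR_u(-h)$ we get $\La'(0^+)\le-\cV(u)<0$. By~\eqref{concave}, $-\La'(t)\ge\cV(u)/2$ for a.e.\ small $t$.

\noindent\textbf{(c) Thin annuli.} Let $q>p$. The loss of symmetry follows by the energy comparison known from the local case, see Coffman~\cite{Co}. By scaling, let $r=1$ and $R=1+\eps$; here the constants do not depend on $\eps$. Put $\beta=d-sp-dp/q$. Since $\Om_0$ contains a ball of radius $\eps/2$, we have $\La(0)\le C\eps^\beta$. Let $u\in\W(\Om_0)$ be radial with $\|u\|_q=1$. Take at least $c\,\eps^{1-d}$ disjoint balls $B^i$ of radius $2\eps$ centered on the unit sphere. Then $\int_{B^i}|u|^q\ge c\,\eps^{d-1}$, and $u$ vanishes on a fixed fraction of $B^i$. The fractional Poincar\'e-Sobolev inequality in each $B^i$ gives
\[
[u]^p\ge c\,\eps^\beta\sum_i\|u\|_{L^q(B^i)}^p\ge c\,\eps^{\beta-(d-1)(1-p/q)} .
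\]
For small $\eps$ this exceeds $\La(0)$, so no first $q$-eigenfunction is radial.

\noindent\textbf{(d) Only radial eigenfunctions.} By~\eqref{concave}, $\La'(0^+)$ exists, and it is non-positive. Let $v_h$ attain the minimum in~\eqref{minR}, and let $h\to0^+$. Then $[v_h]^p\to\La(0)$. By the compact embedding into $L^q$ and uniform convexity, a subsequence converges in $\W(\Om_0)$ to a first $q$-eigenfunction $u$. By assumption $u$ is radial, so $\cR_u$ is even and $\cV(u)=0$. Along this subsequence, \eqref{Vform} gives $\cV(v_h)\to0$. Since $\La(h)\ge\La(0)+h\,\cV(v_h)-Ch^2$, we conclude that $\La'(0^+)=0$.
\end{proof}

\end{document}
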